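# The Long-Time Form of the Propagators in Shell Models of Passive Scalar Advection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen, Gilbert and Procaccia proposed that the propagators of a shell model of passive advection depend on time through a power law and a single moving shell. Their forms, of 2nd and 4th order, were guessed from simulations. We derive the moving-shell form from the equations of motion at every even order, for a class of self-similar velocities that are non-Gaussian and correlated in time. No small parameter is used. In the frame of the moving shell the propagator is a compact operator with a simple leading eigenvalue. The 2nd order correlation decays exactly as $1/t$, and all higher orders are anomalous. We also obtain the fusion rules for the limiting profile and the relation between decaying and forced exponents.

## I. INTRODUCTION

A scalar carried by a turbulent flow obeys a linear equation, so its correlation functions are advanced in time by linear propagators. Arad et al. [1] conjectured that these propagators have Statistically Preserved Structures, which also govern the forced problem. Their test case was the shell model

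$$\dot\theta_m=i(k_{m+1}u_{m+1}\theta_{m+1}+k_mu_m^*\theta_{m-1})-\kappa k_m^2\theta_m,\qquad k_m=2^m. \tag{1}$$

Cohen, Gilbert and Procaccia [2] explained the conjectures by means of the forms

$$\mathcal P^{(2)}_{n|p}\simeq\frac{\tau_p}{t}H(n-\tilde m),\qquad \mathcal P^{(4)}_{n,m|p,p}\simeq\Big(\frac{\tau_p}{t}\Big)^{\zeta_4/\zeta_2}G\big(\min(n,m)-\tilde m\big)\,2^{-\zeta_2|n-m|}. \tag{2}$$

Here $\tau_p\propto2^{-\zeta_2p}$, the moving shell is $\tilde m=-\zeta_2^{-1}\log_2t$, and $\zeta_{2N}$ are the forced exponents. They stressed that (2) was a guess, and left its derivation open.

A similar ansatz was later tested in Navier–Stokes flow [3]. The analytic theory of decay concerns white-in-time velocities, for which the correlation functions obey closed equations [4,5]. For time-correlated self-similar flows, self-similar decay is expected but has rested on numerical evidence [6]. In random shell models, anomalous exponents have been computed from a scaling ansatz [7], by expanding around white noise [8], and from the hypothesis of hidden symmetry [9]. Anomalous scaling was recently proved for steady continuum flows with small Hurst exponent [10]. We know of no derivation of (2) for a time-correlated velocity.

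The aim of this paper is to give one. We take

$$k_nu_n(t)=\lambda^nU(\omega_n(t)),\qquad \omega_n(t)=X_n(\lambda^nt),\qquad \lambda=2^z,\quad 0<z<2. \tag{3}$$

The $X_n$ are independent copies of a stationary, irreducible, continuous-time Markov chain on a finite set. The complex function $U$ has mean zero, and its values do not lie on one line. For example, $U$ may jump among the cube roots of unity. Each shell then has a correlation time proportional to its turnover time, with an arbitrary ratio. Kolmogorov scaling is $z=2/3$.

We solve (1) on the shells $|n|\le M$. The *inertial limit* is $M\to\infty$, $\kappa\to0$ with $\kappa k_M^2\ge\lambda^M$, so that the dissipative range stays resolved. The initial field is nonzero, independent of the velocity, supported on finitely many shells, and has finite moments. Write

$$C_{\mathbf n}(t)=\langle|\theta_{n_1}(t)|^2\cdots|\theta_{n_N}(t)|^2\rangle,\qquad \mathbf n+x=(n_1+x,\dots,n_N+x).$$

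A tilde marks quantities of the reversed ensemble $-u(-t)$, which is again of the form (3).

**Theorem.** *For every $N\ge1$ the inertial limit of $C_{\mathbf n}(t)$ exists and has the following properties.*

*(i) There are $\gamma_N,\delta_N>0$ and a strictly positive function $G_N$, all independent of the initial field, such that as $t\to\infty$, uniformly in $\mathbf n$,*

$$C_{\mathbf n}(t)=t^{-\gamma_N}\big[Z\,G_N(\mathbf n+\log_\lambda t)+O(t^{-\delta_N})\big]. \tag{4}$$

*The amplitude $Z>0$ is linear in the initial moments of order $2N$. Moving the initial field up by one shell multiplies it by $\lambda^{-\gamma_N}$.*

*(ii) $\gamma_1=1$. The sequence $\gamma_N$ is nondecreasing and concave, and $\gamma_N<N$ for $N\ge2$.*

*(iii) Let $\Phi_{\mathbf n}(t)=t^{-\gamma_N}G_N(\mathbf n+\log_\lambda t)$. Split the indices into $(\mathbf n,\mathbf n')$, with $k$ indices in $\mathbf n'$, $1\le k\le N$. As the integer $x\to\infty$,*

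$$\lambda^{\tilde\gamma_kx}\,\Phi_{(\mathbf n,\mathbf n'+x)}(t)\to K_{\mathbf n}(t)\,\tilde Z_{\mathbf n'}>0, \tag{5}$$

*where $\tilde Z_{\mathbf n'}$ is the preserved structure of the reversed ensemble, defined in Sect. III B.*

*(iv) Restrict the model to $n\ge0$ and force shell $0$ by white noise. In the inertial limit the stationary correlations satisfy $\lambda^{\tilde\gamma_Nx}F_{\mathbf n+x}\to c_N\tilde Z_{\mathbf n}$, with $c_N>0$. Thus $\zeta_{2N}=z\tilde\gamma_N$.*

*If the chain is reversible, the tildes may be dropped and $\gamma_N=\zeta_{2N}/\zeta_2$.*

For reversible chains, (4) gives the prefactors and the moving shell of (2). Equation (5) gives the tails $2^{-\zeta_{2N}x}$ when $k=N$, and the factor $2^{-\zeta_2|n-m|}$ when $k=1$.

In Sect. II we construct the compact operator. In Sect. III we find its leading eigenvalue and obtain (4). Sect. IV draws the consequences, and Sect. V is a summary. The inertial limit is established in the Appendix.

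## II. THE PROPAGATOR AS A COMPACT OPERATOR

### A. Equations of motion for the correlation functions

Let $\mathfrak F$ be the symmetric $N$th tensor power of $\ell^2(\mathbb Z)$. Let $\mathcal H$ be the space of functions $\rho(\omega)$ whose values are Hilbert–Schmidt operators on $\mathfrak F$, with scalar product $(f,\rho)=\langle{\rm tr}\,f^\dagger\rho\rangle$. We call $\rho$ positive if $\rho(\omega)\ge0$ almost surely.

Following the augmented-space method of [11], we condition on the present velocity:

$$\rho_t(\omega)=\big\langle(\theta\theta^\dagger)^{\otimes N}\,\big|\,\omega(t)=\omega\big\rangle .$$

Let $e_{\mathbf n}$ be the projector on $|n_1\rangle\otimes\cdots\otimes|n_N\rangle$, compressed to $\mathfrak F$. Then $C_{\mathbf n}(t)=(e_{\mathbf n},\rho_t)$. The Markov property gives

$$\partial_t\rho=(L-\kappa D)\rho,\qquad L=\sum_n\lambda^n(A_n-B_n), \tag{6}$$

where the sum runs over $-M<n\le M$ in the finite system. The operators are as follows.

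- $A_n=A_n(U(\omega_n))$, where $A_n(u)$ is $i$ times the commutator with $u|n-1\rangle\langle n|+u^*|n\rangle\langle n-1|$, summed over the $N$ factors.
- $-B_n$ is the adjoint generator of the chain, acting on $\omega_n$.
- $D$ multiplies a matrix element by the sum of $k^2$ over its $2N$ indices.

Let $E_n$ be the average over $\omega_n$, and $Q_n=1-E_n$. For some $g>0$,

$$A_n^\dagger=-A_n,\qquad E_nA_nE_n=0,\qquad B_n=Q_nB_nQ_n,\qquad {\rm Re}\,B_n\ge gQ_n. \tag{7}$$

Choose an orthonormal basis of functions on the states of the chain, containing the constant $1$. A basis vector of $\mathcal H$ is a matrix unit between two occupation-number states, times one basis function of each $\omega_n$, with all but finitely many equal to $1$. Its *support* consists of the occupied shells and of the $n$ carrying a nonconstant factor. Let $n_-$ and $n_+$ be the smallest and largest points of the support, and put $\Lambda=\lambda^{n_+}$.

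The operator $B_n$ preserves the support. The operator $A_n$ acts only when shell $n-1$ or $n$ is occupied, and it changes the support only within $\{n-1,n\}$.

Finite combinations of basis vectors are called *local*. Let $\Pi_M$ be the projector on the states of $\mathfrak F$ confined to $[-M,M]$. Every Hermitian local vector lies between $\pm c\,\Pi_M$ for some $c$ and $M$. In particular, positive local vectors span all local vectors.

**Proposition 1.** *On the domain $\{\rho:\Lambda^{1/2}\rho\in\mathcal H,\ L\rho\in\mathcal H\}$, the operator $L$ generates an analytic semigroup of contractions $P_t$, with*

$$\|\Lambda^{1/2}P_t\|+\|P_t\Lambda^{1/2}\|\le Ct^{-1/2}.$$

*It is the strong inertial limit of the finite systems, and hence preserves positivity. Its adjoint is $\tilde P_t$.*

The proof is in the Appendix.

### B. Compactness in the moving frame

Let $S$ raise all shell indices by one, including those of $\omega$. Then

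$$LS=\lambda SL,\qquad P_tS=SP_{\lambda t}. \tag{8}$$

The propagator in the moving frame is $T=SP_{\lambda-1}$. By (8), $T^j=S^jP_{\lambda^j-1}$.

As is done for the heat equation in similarity variables [12], we introduce a Gaussian weight, here in the shell index. Put $w=\lambda^{\min(n_-,0)^2/4}$, and let $\mathcal H_w$ be the space with norm $\|\rho\|_w=\|w\rho\|$. The shift $S$ is a contraction of $\mathcal H_w$.

**Lemma 2.** *$P_t$ is an analytic semigroup on $\mathcal H_w$, and $T$ is compact there.*

*Proof.* For $J\ge0$, let $L_J$ be $L$ with the terms $A_n$, $n\le-J$, removed. It differs from $L$ by a bounded anti-Hermitian operator on $\mathcal H$, so it generates an analytic contraction semigroup $P^J_t$. This semigroup commutes with $\min(n_-,-J)$. In particular $P^0_t$ commutes with $w$, and is analytic on $\mathcal H_w$.

For $n\le0$, the operator $A_n$ changes $w$ by a factor of at most $\lambda^{(2|n|+1)/4}$. Therefore

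$$\|L-L_J\|_w\le C\sum_{n\le-J}\lambda^{n/2}\le C\lambda^{-J/2}.$$

So $P_t$ is analytic on $\mathcal H_w$, and $\|P_t-P_t^J\|_w\le C_t\lambda^{-J/2}$.

On the subspace $n_-\ge-J$, the operator $P^J_t$ is compact. Indeed, $\Lambda^{1/2}P_t^J$ is bounded, and only finitely many basis vectors of this subspace have $n_+$ below a given level.

On the subspace $n_-<-J$, the operator $P_t^J$ is a contraction in the weighted norm, and $S$ has norm at most $\lambda^{-J/2}$. Hence $T$ lies within $C\lambda^{-J/2}$ of a compact operator, for every $J$. ∎

Note that $w$ also penalizes dependence on the slow velocity shells. In this way the memory of the flow is compactified together with the scalar.

### C. Positivity

Fix $t>0$, a vector $\rho\in\mathcal H_w$ and a bounded functional $f$. Call a set of bounded operators *null* if

$$f(P_{t_k}O_k\cdots P_{t_1}O_1P_{t_0}\rho)=0 \tag{9}$$

for all $k\ge0$, all $O_i$ in the set, and all $t_i\ge0$ with sum $t$. For a special unitary matrix $V$ acting on a finite interval of shells, write ${\rm Ad}_V\rho=V^{\otimes N}\rho\,V^{\dagger\otimes N}$.

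**Lemma 3.** *Suppose that the multiplications by functions of finitely many $\omega_n$ form a null set. Then it stays null when all $E_n$ and all ${\rm Ad}_V$ are adjoined.*

*Proof.* The norm-closed unital algebra generated by a null set is null.

Suppose that $O$ and $O^{-1}$ belong to a null set, and that $\Delta=O^{-1}LO-L$ is bounded. By Duhamel's formula, for $s>0$,

$$\epsilon^{-1}P_{s-\epsilon}(O^{-1}P_\epsilon O-P_\epsilon)\to P_s\Delta$$

strongly as $\epsilon\to0$. So (9) holds with insertions of $\Delta$ when all $t_i>0$, and by continuity in general. Thus $\Delta$ may be adjoined.

First let $O$ be multiplication by $1-2\cdot1_{\omega_n=a}$. It commutes with everything in $L$ except $B_n$. Multiplying $\Delta$ on both sides by indicators gives the matrix unit from $a$ to $b$, whenever the chain can jump from $a$ to $b$. By irreducibility these generate all operators on the variable $\omega_n$, including $E_n$.

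Next let $O$ exchange two states $a,b$ of $\omega_n$. Up to operators already adjoined, $\Delta=\lambda^n(O^{-1}A_nO-A_n)$. Using the matrix units we obtain $A_n(U(a))-A_n(U(b))$. Since the values of $U$ are not collinear, these differences span $A_n(1)$ and $A_n(i)$. Their exponentials generate ${\rm Ad}_V$ for $V\in SU(2)$ on the shells $n-1,n$. These groups generate the special unitary group of any interval. ∎

The same proof applies to direct sums of different orders $N$, and to the model on $n\ge0$.

Let $\bar\rho_M$ be obtained from a positive $\rho$ by averaging over all velocities and then over the special unitary group of $[-M,M]$, where $2M+1>N$. The velocity average is the strong limit in $\mathcal H_w$ of products of the $E_n$. The center of the group distinguishes the number of indices inside the interval, so $\bar\rho_M$ commutes with $\Pi_M$. Symmetric powers are irreducible, and Schur's lemma gives

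$$\bar\rho_M\ge\frac{(\Pi_M,\rho)}{{\rm tr}\,\Pi_M}\,\Pi_M. \tag{10}$$

**Corollary 4.** *If $\rho\in\mathcal H_w$ and the functional $f$ are positive and nonzero, then $f(P_t\rho)>0$ for every $t>0$.*

*Proof.* Suppose $f(P_t\rho)=0$. Inserting indicator functions can only decrease this number, and leaves it nonnegative. So the multiplications form a null set. Lemma 3 gives $f(P_t\bar\rho_M)=0$, and (10) gives $f(P_t\Pi_M)=0$ for all large $M$.

Hence $f\circ P_t$ vanishes on local vectors, and so everywhere. Then $f\circ P_s=0$ for all $s\ge t$, and by analyticity for all $s>0$. Thus $f=0$, a contradiction. ∎

## III. THE FORM OF THE TIME PROPAGATOR

### A. The origin of the factor $1/t$ at 2nd order

Take $N=1$, and consider the decay from equipartition, $\Theta(t)=\sum_nP_te_n$. The sum is understood after pairing with local vectors.

Since $A_n(e_{n-1}+e_n)=0$, the sum of $Le_n$ over $n\le0$ telescopes to $\lambda A_1e_0$. Therefore

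$$\Theta(t)=\sum_{n\le0}e_n+\lambda\int_0^tP_sA_1e_0\,ds+\sum_{n\ge1}P_te_n. \tag{11}$$

For $n\ge1$, Proposition 1 and Duhamel's formula give $\|P^0_se_n\|_w\le Cs^{-1/2}\lambda^{-n/2}$ on bounded time intervals. A second use of Duhamel's formula gives $\|P_te_n\|_w\le C_t\lambda^{-n/2}$. By analyticity the last series in (11) can be differentiated in $\mathcal H_w$. Thus $\Phi^\circ(t)=-\dot\Theta(t)$ belongs to $\mathcal H_w$ and satisfies $P_s\Phi^\circ(t)=\Phi^\circ(t+s)$.

By (8), $S\Theta(\lambda t)=\Theta(t)$. Differentiating,

$$S\Phi^\circ(\lambda t)=\lambda^{-1}\Phi^\circ(t),\qquad\text{so}\qquad T\Phi^\circ(1)=\lambda^{-1}\Phi^\circ(1). \tag{12}$$

This eigenvector is positive. For positive local $f$ we have $(f,\Theta(t))=\langle{\rm tr}\,\tilde P_tf\rangle$. The mean trace of a positive vector cannot grow in the finite systems, and by Fatou's lemma it cannot grow under $\tilde P_s$. So $(f,\Theta(t))$ is nonincreasing.

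The eigenvector is also nonzero. Otherwise $\Phi^\circ$ would vanish at all times and $\Theta$ would be constant. Then $(e_n,\Theta(1))\ge\lim_{t\to0}(e_n,P_te_n)=1$ for every $n$. But (11) shows that $(e_n,\Theta(1))\to0$ as $n\to\infty$.

The exponent $1$ therefore comes from one time derivative of the scale-invariant decay of equipartition.

### B. The leading eigenvalue at all orders

Let $r$ be the spectral radius of $T$. For $N=1$, (12) shows that $r>0$. Assume for the moment that $r>0$ at the order considered.

We use the Krein–Rutman theorem [13]: if a compact operator with spectral radius $r>0$ preserves a closed cone with dense span, then its adjoint has a nonzero positive eigenvector with eigenvalue $r$. This gives a positive functional $h$ with $h\circ T=rh$. By Corollary 4, $h$ is strictly positive on nonzero positive vectors.

Let $\mathcal Q$ be the spectral projection on the eigenvalues of modulus $r$. We show in three steps that it has rank one.

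*There are no Jordan blocks.* Suppose the largest block for these eigenvalues has size $d>1$. Then a subsequence of $j^{1-d}(T/r)^j$ converges to a nonzero positive operator whose range is annihilated by $h$. This contradicts strict positivity. Hence $d=1$, and a subsequence of $(T/r)^j$ converges to $\mathcal Q$. In particular $\mathcal Q$ is positive.

*The projection is conserved.* By (8), $T^jL\rho=\lambda^{-j}(LT)T^{j-1}\rho$ on the domain of $L$. The operator $LT$ is bounded by analyticity. So $T^jL\rho=O((r/\lambda)^j)$, which forces $\mathcal QL\rho=0$. Therefore $\mathcal QP_t=\mathcal Q$.

*The rank is one.* The positive vectors in the range of $\mathcal Q$ form a closed pointed cone, which spans the Hermitian part of that range. If the dimension exceeded one, the cone would have a nonzero boundary point $\varphi$ and a nonzero supporting functional $f$ with $f(\varphi)=0$. The positive functional $f\circ\mathcal Q$ would then vanish on $P_1\varphi$, contradicting Corollary 4.

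Thus $\mathcal Q\rho=h(\rho)\varphi$, with $\varphi$ positive. We normalize by $\|\varphi\|=1$ and $h(\varphi)=1$, and put $r=\lambda^{-\gamma_N}$. From $\mathcal QP_t=\mathcal Q$ and (8),

$$h\circ P_t=h,\qquad h\circ S=\lambda^{-\gamma_N}h. \tag{13}$$

Define $\Phi(t)=P_{t-1}\varphi$ for $t\ge1$. It satisfies $S\Phi(\lambda t)=r\Phi(t)$, and this relation extends it to a smooth positive solution for all $t>0$. Consequently $t^{\gamma_N}(e_{\mathbf n},\Phi(t))$ depends only on $\mathbf n+\log_\lambda t$. This function is $G_N$. It is strictly positive by Corollary 4.

For $t+1=s\lambda^j$ with $1\le s\le\lambda$, (8) gives

$$S^jP_t=P_{s-1}T^j. \tag{14}$$

Since $T$ is compact, the rest of its spectrum lies in a disc of radius smaller than $r$. Replacing $t+1$ by $t$ changes the argument of $\Phi$ by $\lambda^{-j}$. Hence, for some $\delta_N>0$ and uniformly in $1\le s\le\lambda$,

$$\big\|r^{-j}S^jP_{s\lambda^j}\rho-h(\rho)\Phi(s)\big\|_w\le C\lambda^{-\delta_Nj}\|\rho\|_w. \tag{15}$$

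Pairing with $e_{\mathbf n+j}$ gives (4), with $Z=h(\rho_0)$. We put $Z_{\mathbf n}=h(e_{\mathbf n})>0$. By (8), we also have for every $t>0$

$$r^{-x}P_tS^x\rho\to h(\rho)\Phi(t)\qquad(x\to\infty). \tag{16}$$

For $N=1$, applying $h$ to (12) gives $\gamma_1=1$, and $\Phi$ is a multiple of $\Phi^\circ$. Jensen's inequality $\langle|\theta_n|^{2N}\rangle\ge\langle|\theta_n|^2\rangle^N$ then shows that $r\ge\lambda^{-N}$ at order $2N$. This removes the assumption $r>0$. Once we know that $\gamma_N\ge1$ (Sect. IV B), part (i) is proved.

Equation (14) also gives the corrections to (4). Up to an error smaller than any prescribed power of $t$, they form a finite sum over the Jordan blocks of $T$. This is the analogue of the slow-mode expansion of [4].

Finally, suppose that the chain is reversible. The substitution $\theta_n\to(-1)^n\theta_n$ changes $U$ to $-U$, fixes every $e_{\mathbf n}$, and commutes with $S$ on $\mathcal H$. Hence $\tilde\gamma_N=\gamma_N$ and $\tilde Z_{\mathbf n}=Z_{\mathbf n}$.

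## IV. CONSEQUENCES OF THE FORM OF THE PROPAGATOR

### A. Constants of the motion

By (13), $h(\rho_t)$ is exactly conserved. It involves the joint statistics of the scalar and of the present velocity.

The quantity $I(t)=\sum_{\mathbf n}Z_{\mathbf n}C_{\mathbf n}(t)$, of the type studied in [1,2], uses the scalar alone. The map $\rho\mapsto\sum_{\mathbf n}(e_{\mathbf n},\rho)e_{\mathbf n}$ is bounded on $\mathcal H_w$ and commutes with $S$. So (13) and (15) give

$$I(t)=Z\,q_N(\log_\lambda t)+O(t^{-\delta_N}),$$

where $q_N$ is positive, has period one, and does not depend on the initial field.

### B. Anomalous decay

Start from $\theta(0)=|0\rangle$, and put $Y_j=\lambda^j|\theta_{-j}(\lambda^j)|^2$. By (4),

$$\langle Y_j^N\rangle\sim{\rm const}\cdot\lambda^{(N-\gamma_N)j},$$

with a positive constant. The Cauchy–Schwarz inequality shows that $\gamma_N$ is concave, with $\gamma_0=0$. The bound $|\theta_n|\le1$ shows that it is nondecreasing. Part (ii) will follow from $\gamma_2<2$, that is, from $\langle Y_j^2\rangle\to\infty$. We prove this by showing that $Y_j$ remembers the velocity at every scale that the front has crossed.

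We work at order $N=1$. Consider a real function $\xi=\prod_i\phi_i(\omega(s_i))$, where $1\le s_1\le\dots\le s_l\le2$ and each $\phi_i$ depends on finitely many shells. Inserting $\xi$ in the average replaces the evolution from time $1$ to time $2$ by

$$O_\xi=P_{2-s_l}\phi_l\cdots\phi_1P_{s_1-1}.$$

We claim that $h(O_\xi\varphi)\ne\langle\xi\rangle$ for some $\xi$. Suppose not. Apply Lemma 3 to the direct sum of $\mathcal H_w$ and the order-zero space $L^2(\omega)$, on which $A_n=0$. Use the vector $\varphi\oplus1$ and the functional $h\oplus(-\langle\cdot\rangle)$. The lemma gives $h(\bar\varphi_M)=1$ for all $M$. But (10) and (13) give

$$h(\bar\varphi_M)\ge\frac{(\Pi_M,\varphi)}{2M+1}\sum_{|n|\le M}\lambda^{-n}h(e_0)\to\infty.$$

This proves the claim. After subtracting the mean, we have a bounded $\xi$ with $\langle\xi\rangle=0$ and $b=h(O_\xi\varphi)\ne0$.

Let $\xi_k$ be $\xi$ evaluated on the rescaled path $\omega_{n-k}(\lambda^kt)$. Let $\sigma_k$ be the conditional moment at time $2\lambda^k$ with $\xi_k$ inserted. Then $S^k\sigma_k=O_\xi S^kP_{\lambda^k}e_0$. By (15) and (13),

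$$\lim_{j\to\infty}\langle\xi_kY_j\rangle=G_1(0)\,h(\sigma_k)=G_1(0)\,h\big(O_\xi\,\lambda^kS^kP_{\lambda^k}e_0\big).$$

As $k\to\infty$, the right side tends to $G_1(0)h(e_0)b\ne0$.

Let $k$ run over the multiples of a large integer. The $\xi_k$ then involve disjoint sets of shells, so they are independent and centered, with a common variance. For any finite set of such $k$, Bessel's inequality holds in the finite systems and passes to the limit:

$$\langle Y_j^2\rangle\ge\sum_k\langle\xi_kY_j\rangle^2/\langle\xi^2\rangle .$$

Letting $j\to\infty$ and then enlarging the set gives $\langle Y_j^2\rangle\to\infty$. This proves (ii).

### C. The small-scale tail and the fusion rules

Since $\tilde P_s$ is the adjoint of $P_s$, for $0<s<t$ we have

$$\Phi_{(\mathbf n,\mathbf n'+x)}(t)=\big(\tilde P_se_{(\mathbf n,\mathbf n'+x)},\Phi(t-s)\big). \tag{17}$$

If $k=N$, (16) gives (5) with $K(t)=(\tilde\Phi(s),\Phi(t-s))$. This is positive by Corollary 4.

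For $k<N$ we prove the fusion rule, whose expected form is due to [14]. Write $\vee$ for the tensor product compressed to $\mathfrak F$. We claim that for positive $\sigma$ of order $2k$ and $0<\epsilon\le s$,

$$\big\|\tilde P_s(e_{\mathbf n}\vee\sigma)-\tilde P_{s-\epsilon}(e_{\mathbf n}\vee\tilde P_\epsilon\sigma)\big\|\le C_{\mathbf n}\,\epsilon\,\|\tilde P_s\sigma\|. \tag{18}$$

It suffices to check this in the finite systems. In each realization the solution operator of (1) is a contraction, and in time $\epsilon$ it moves $|n_i\rangle$ by at most $C_{\mathbf n}\epsilon$. The difference in (18) is therefore the compression of a conditional average of $\Delta\otimes\sigma_s$. Here $\Delta$ is Hermitian with Hilbert–Schmidt norm at most $C_{\mathbf n}\epsilon$, and $\sigma_s\ge0$ is the evolved $\sigma$.

Take a second, primed copy, independent of the first given $\omega(s)$. Since ${\rm tr}(\sigma_s\sigma_s')\ge0$, the squared norm of the difference is at most

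$$\big\langle{\rm tr}(\Delta\Delta')\,{\rm tr}(\sigma_s\sigma'_s)\big\rangle\le C_{\mathbf n}^2\epsilon^2\big\langle{\rm tr}(\sigma_s\sigma_s')\big\rangle=C_{\mathbf n}^2\epsilon^2\|\tilde P_s\sigma\|^2.$$

This proves (18).

Now take $\sigma=\lambda^{\tilde\gamma_kx}e_{\mathbf n'+x}/\tilde Z_{\mathbf n'}$. By (16), $\tilde P_\epsilon\sigma\to\tilde\Phi^{(k)}(\epsilon)$ for every $\epsilon>0$, where the superscript gives the order. By (18), $\tilde P_s(e_{\mathbf n}\vee\sigma)$ is a Cauchy sequence in $x$. Its limit $\Xi(s)$ is positive and independent of $\mathbf n'$. The choice $\epsilon=s$ gives

$$\|\Xi(s)-e_{\mathbf n}\vee\tilde\Phi^{(k)}(s)\|\le C_{\mathbf n}s\,\|\tilde\Phi^{(k)}(s)\|.$$

For $s=\lambda^{-j}$, the vector $\tilde\Phi^{(k)}(s)$ is a multiple of $S^j\tilde\Phi^{(k)}(1)$. As $j\to\infty$, all but a vanishing fraction of its norm lies on shells above $\max_i n_i$. On such vectors $e_{\mathbf n}\vee\cdot$ is a fixed multiple of an isometry. Hence $\Xi(s)\ne0$ for large $j$.

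Equation (17) now gives (5), with $K_{\mathbf n}(t)=(\Xi(s),\Phi(t-s))$. This is positive by Corollary 4, which proves (iii).

### D. The forced steady state solution

On the shells $n\ge0$ the propagator is $P^0_t$. Take a complex white forcing of unit strength. By Itô's formula, the stationary conditional moments obey

$$-L_0\rho^{(N)}=f,\qquad f=N^2e_0\vee\rho^{(N-1)},\qquad\rho^{(0)}=1.$$

The Appendix shows that $L_0$ is invertible on the half-line, and that the stationary moments of the finite systems converge to these solutions. Both $\rho^{(N)}$ and $f$ are positive and nonzero, and $f$ is supported on $n_-=0$. Moreover,

$$F_{\mathbf n+x}=(\tilde P^0_1e_{\mathbf n+x},\rho^{(N)})+\int_0^1(\tilde P^0_te_{\mathbf n+x},f)\,dt. \tag{19}$$

We need the uniform bound

$$\sup_{x\ge0,\ 0<s\le1}\ \tilde r^{-x}\,\|1_{n_-\le0}\,\tilde P_se_{\mathbf n+x}\|<\infty. \tag{20}$$

To prove it, write $\tilde P_sS^x=S^j\tilde P_{\lambda^js}S^{x-j}$ with $j=\min(x,\lceil\log_\lambda(1/s)\rceil)$. By (15), $\|\tilde P_{\lambda^js}S^{x-j}e_{\mathbf n}\|_w\le C\tilde r^{x-j}$. The map $1_{n_-\le0}S^j$ from $\mathcal H_w$ to $\mathcal H$ has norm at most $\lambda^{-j^2/4}$. Since $\tilde r^{-j}\lambda^{-j^2/4}$ is bounded, (20) follows.

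The operator $\tilde L_0-\tilde L$ is bounded and vanishes on $n_->0$. Duhamel's formula, (16) and dominated convergence therefore give, for $0<t\le1$,

$$\tilde r^{-x}\tilde P^0_te_{\mathbf n+x}\to\tilde Z_{\mathbf n}\Psi(t),\qquad \|\Psi(t)-\tilde\Phi(t)\|\le Ct.$$

They also give (20) with $\tilde P^0$ in place of $\tilde P$. The limit $\Psi(t)$ is positive. It is nonzero for small $t$, since $\|\tilde\Phi(t)\|\to\infty$ as $t\to0$.

Passing to the limit in (19), we get $\tilde r^{-x}F_{\mathbf n+x}\to c_N\tilde Z_{\mathbf n}$. For small $t$,

$$c_N\ge(\Psi(1),\rho^{(N)})=(\Psi(t),P^0_{1-t}\rho^{(N)})>0,$$

by Corollary 4 on the half-line. This proves (iv). In particular $\zeta_2=z$, and $\zeta_{2N}<N\zeta_2$ for $N\ge2$.

## V. SUMMARY AND CONCLUDING REMARKS

For the velocities (3), we have derived the moving-shell form of the propagators at every even order. The effective compact operator envisaged in [2] is $T$, acting on correlations conditioned on the velocity. Its leading eigenvalue gives the decay exponent, its right eigenvector the profile, and its left eigenvector the preserved structure. At long times the initial field is remembered, to leading order, only through one conserved number per order.

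The limits of the result should be stated. The velocity shells are independent and take finitely many values. The intermittent Sabra velocity simulated in [2] is not covered, and self-similar decay may fail for intermittent flows [6]. The inertial limit is taken before $t\to\infty$. The factor $2^{-\zeta_2|n-m|}$ in (2) is obtained as $|n-m|\to\infty$, and not for every separation. We have not evaluated $\gamma_N$ for $N\ge2$, or decided whether the periodic functions $q_N$ are constant.

## APPENDIX: THE INERTIAL LIMIT

We prove Proposition 1 by modifying the scalar product, following the hypocoercivity method of [15]. Here one correction is needed for each shell. Constants may depend on $N$, $\lambda$, $U$ and the chain.

### 1. An equivalent norm

For local $\rho$, put

$$q_n=\|Q_n\rho\|,\quad p_n=\|A_nE_n\rho\|,\quad d_n=p_n+q_n,\quad q^2=\sum_n\lambda^nq_n^2,\quad p^2=\sum_n\lambda^np_n^2.$$

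We claim that

$$c\|\Lambda^{1/2}\rho\|^2\le p^2+q^2\le C\|\Lambda^{1/2}\rho\|^2. \tag{A1}$$

The upper bound holds because $d_n\le C\|1_{n_+\ge n-1}\rho\|$.

For the lower bound, note that $({\rm Re}\,U,{\rm Im}\,U)$ has a nondegenerate covariance. Hence $\|A_n(1)E_n\rho\|\le Cp_n$ and $\|A_n(1)\rho\|\le Cd_n$. The unitary $W_n=\exp[\frac\pi2A_n(1)]$ exchanges the scalar shells $n-1$ and $n$, up to phases. It satisfies $\|W_n\rho-\rho\|\le Cd_n$.

Put $a_n=\|1_{n_+=n}\rho\|$. A basis vector with $n_+=n$ either has a nonconstant factor at $\omega_n$, or has shell $n$ occupied. In the second case $W_{n+1}$ maps it to a basis vector with $n_+=n+1$. Therefore

$$a_n\le q_n+a_{n+1}+Cd_{n+1}. \tag{A2}$$

Multiply by $\lambda^{n/2}$ and take the $\ell^2$ norm. This gives $(1-\lambda^{-1/2})\|\Lambda^{1/2}\rho\|\le C(p+q)$, and proves (A1).

### 2. Coercivity

Put $L^{(j)}=A_j-B_j$. From (7),

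$$|(f,L^{(j)}\rho)|\le C\big[q_j(f)d_j(\rho)+p_j(f)q_j(\rho)\big]. \tag{A3}$$

Together with (A1), this gives $|(f,L\rho)|\le C\|\Lambda^{1/2}f\|\,\|\Lambda^{1/2}\rho\|$.

Let $K_n=A_nE_n$ and $\Gamma=\sum_n(K_n+K_n^\dagger)$. At most $4N$ terms act on a given basis vector. So $\Gamma$ and its partial sums have uniformly bounded entries, with a bounded number in each row and column. The nonzero entries change $\Lambda$ and $D$ by bounded factors. By Schur's test these operators are bounded on $\mathcal H$, also after conjugation by $\Lambda^{1/2}$ or $D^{1/2}$.

We estimate $(\Gamma\rho,L^{(j)}\rho)$ by splitting $\Gamma$ into three parts.

- The sum over $n\le j-2$ commutes with $A_j$ and $E_j$. By (A3) it contributes $O(q_jd_j)$.
- For $n\ge j-1$, we have $K_n^\dagger=K_n^\dagger Q_n$. So $K_n^\dagger$ contributes $O(q_nd_j)$.
- For $n\ge j-1$ and $n\ne j$, we have $K_n=Q_nK_n$, and $Q_n$ commutes with $L^{(j)}$. So $K_n$ contributes $O(p_nq_n)$. The term $K_j$ contributes $p_j^2+O(p_jq_j)$.

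Multiply by $\lambda^j$ and sum. Use $\sum_{j\le n+1}\lambda^j\le C\lambda^n$, and Young's inequality with the kernel $\lambda^{(j-n)/2}$. The result is

$${\rm Re}(\Gamma\rho,L\rho)\ge p^2-Cq(p+q).$$

Also $-{\rm Re}(\rho,L\rho)\ge gq^2$. For a small fixed $\eta>0$, we therefore have

$$-{\rm Re}\big((1-\eta\Gamma)\rho,L\rho\big)\ge c\|\Lambda^{1/2}\rho\|^2. \tag{A4}$$

In the equivalent scalar product $((1-\eta\Gamma)\,\cdot,\cdot)$, the operator $-L$ thus defines a closed sectorial form on the domain of $\Lambda^{1/2}$. Such a form generates a bounded analytic semigroup [16]. The generator has the stated domain, because $1-\eta\Gamma$ is invertible on the form domain.

The semigroup is contractive in the original norm, since ${\rm Re}(\rho,L\rho)\le0$. From (A4) and $\|LP_t\|\le C/t$ we get $\|\Lambda^{1/2}P_t\|\le Ct^{-1/2}$. The adjoint $L^\dagger=\sum\lambda^n(-A_n-B_n^\dagger)$ is the generator for the reversed ensemble. The same argument applies to it, and gives the bound on $P_t\Lambda^{1/2}$.

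### 3. Convergence of the finite systems

The finite generator $L_{M,\kappa}$ is the compression of $L-\kappa D$ to the basis vectors with occupied shells in $[-M,M]$ and velocity factors in $(-M,M]$. Repeat the estimates above with all sums restricted to $-M<n\le M$, and call the restricted correction $\Gamma_M$.

Inequality (A2) holds for $n<M$. At the last shell, the condition $\kappa k_M^2\ge\lambda^M$ gives

$$\lambda^Ma_M^2\le\lambda^Mq_M^2+\kappa(\rho,D\rho).$$

For small $\eta$ we also have ${\rm Re}((1-\eta\Gamma_M)\rho,D\rho)\ge\frac12(\rho,D\rho)$. So (A4) holds for $L_{M,\kappa}$, uniformly in $M$ and $\kappa$.

Let $\rho=(1-L)^{-1}f$, and let $\rho_M$ solve the compressed equation. For local $\phi$ and large $M$, the vector $(1-L_{M,\kappa})(\rho_M-\phi)$ is the compression of $(1-L)(\rho-\phi)-\kappa D\phi$. Pair it with $(1-\eta\Gamma_M)(\rho_M-\phi)$. In the norm $\|\cdot\|_1=\|(1+\Lambda)^{1/2}\cdot\|$ we obtain

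$$\|\rho_M-\phi\|_1\le C\|\rho-\phi\|_1+C\kappa\|D\phi\|.$$

Take the inertial limit, and then let $\phi\to\rho$. The resolvents converge strongly. For contraction semigroups this implies strong convergence of the semigroups, uniformly on bounded time intervals (the Trotter–Kato theorem [16]). This proves Proposition 1.

On the half-line the same estimates hold with sums over $n\ge1$. There $\Lambda\ge1$, so (A4) allows $1-L$ to be replaced by $-L_0$ in the last argument. Hence $L_0$ is invertible, and the finite inverses converge strongly to its inverse. By induction on $N$, the stationary moments of Sect. IV D converge.
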